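\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Regularity of products of many ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_1,\ldots,I_r$ be graded ideals in $n$ variables, generated in degrees at most $d$. We bound the constant in the linear estimate for $\reg(I_1^{a_1}\cdots I_r^{a_r})$ by $(10ndr)^{3n2^n}$, which is polynomial in the number of ideals. The same number bounds the exponents from which depth, associated primes and, for equigenerated ideals, the shape of the Betti table are stable. The proof rests on a bound for the partial regularities of multigraded domains. The regularity bounds are optimal in form: the product of $r$ linear ideals with the ideal of one fixed smooth complete intersection of quadrics can have regularity at least $r^{2^{\gamma n}}$, where $\gamma>0$ is an absolute constant.
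\end{abstract}

\maketitle

\section*{Introduction}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over an infinite field of any characteristic, and let $I_1,\ldots,I_r\subset S$ be nonzero graded ideals generated in degrees at most $d$. Our subject is the Castelnuovo--Mumford regularity of the products $I^a=I_1^{a_1}\cdots I_r^{a_r}$, and above all its dependence on the number $r$ of ideals.

By Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{KO}, the function $\reg(I_j^t)$ is linear for $t\gg0$. Denote its slope by $\rho_j$; one has $\rho_j\leq d$. For an equigenerated ideal R\"omer \cite{RO} bounded the constant term of this function, and the point where linearity begins, by bigraded invariants of the Rees algebra. Further bounds for ideals of finite colength are given in \cite{EU} and \cite{CHA}. Trung and Zhu \cite{TZ} recently found bounds in terms of $n$ and $d$ for the integral closures of the powers of one ideal.

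For several ideals, linear estimates for $\reg(I^a)$ are proved in \cite{BCH}, \cite{GH} and \cite{BC}. Their constants come from finite generation over the multi-Rees algebra. This algebra needs at least $n+r$ generators, so the general regularity bounds, when applied to it, are doubly exponential in $r$. At the other extreme, Conca and Herzog \cite{CH} showed that for $d=1$ no constant is needed, however many ideals are multiplied.

We show that the true growth is polynomial in $r$, with an exponent that is exponential in $n$. Set
$$
N=(10ndr)^{3n2^n}.
$$
In \ref{main} we prove that
$$
\reg(I^a)\leq \rho_1a_1+\ldots+\rho_ra_r+N \quad\text{for all } a\in\NN^r,
$$
and that, if $I_j$ is generated in a single degree $d_j$,
$$
\reg(I_jI^a)=\reg(I^a)+d_j \quad\text{whenever } a_j\geq N.
$$
Here the other exponents are arbitrary. Depth and associated primes are stable in the same range, which gives an effective form of Brodmann's theorem \cite{BR} for products.

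These statements follow from a general bound for subspaces of a function field, \ref{uniform}. It also applies to the $r$ partial regularities of any standard $\NN^r$-graded domain, which for $r=2$ are the $x$- and $y$-regularity studied in \cite{RO}. The proof is an induction on the transcendence degree, so the number of steps does not depend on $r$. It uses three known devices: Mumford's hyperplane section argument \cite[Lecture 14]{MU}, complexes with homology of small dimension as in \cite{GLP}, and a squaring recursion of the kind found in \cite{CS}.

The last section contains the lower bounds. We construct an ideal $J$ of quadrics in $2n+30$ variables such that every finitely generated graded $S$-module is encoded in a product $L_1\cdots L_rJ$, where the $L_i$ are generated by linear forms. Combining this with the examples of Mayr and Meyer \cite{MM}, we obtain in \ref{lower} a constant $\gamma>0$ with the following property. For every large $n$ there is a smooth complete intersection of quadrics, with ideal $J\subset S$, such that for all $r\gg0$
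$$
\reg(L_1\cdots L_rJ)\geq r^{2^{\gamma n}}
$$
for suitable linear ideals $L_i\subset S$. Without the one factor $J$ the regularity would be $r$. Conca and Herzog asked whether regularity is subadditive on products of complete intersections \cite[3.6]{CH}, and Chardin, Minh and Trung \cite{CMT} gave counterexamples. Our examples show that no polynomial in the sum of the regularities is an upper bound, even if all factors are smooth.

\section{Preliminaries}
The field $K$ is always infinite. We write $[r]=\{1,\ldots,r\}$, denote the unit vectors of $\NN^r$ by $\epsilon_1,\ldots,\epsilon_r$, and put $|a|=a_1+\ldots+a_r$.

Let $E$ be a finitely generated graded module over a standard graded polynomial ring $A$ over a field $k$, and let $H^q(E)$ be its local cohomology with support in $A_+$. Then
$$
\reg(E)=\max\{t-p\colon \Tor_p^A(E,k)_t\neq0\}=\max\{t+q\colon H^q(E)_t\neq0\}.
$$
This number does not change if we extend $k$, or if we replace $A$ by a subring generated by linear forms over which $E$ is finite. The usual inequalities for short exact sequences are used freely. A linear form is \emph{almost regular} for $E$ if its annihilator in $E$ has finite length. A \emph{linear ideal} is a nonzero ideal generated by linear forms. By \cite[3.1]{CH} a product of $r$ linear ideals has regularity $r$.

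The first lemma is a variant of one in \cite{GLP}.

\begin{Lemma}
\label{glp}
Let $0\to C_l\to\ldots\to C_0\to E\to0$ be a complex of finitely generated graded $A$-modules whose homology has dimension at most $1$. If $C_0\to E$ is surjective and $H^0(E)=0$, then $\reg(E)\leq\max_p\reg(C_p)$.
\end{Lemma}
\begin{proof}
Let $Z_p$ and $B_p$ be the kernel and the image of the map starting at $C_p$, so that $B_0=E$. For $q\geq1$ the sequence $H^q(C_p)\to H^q(B_p)\to H^{q+1}(Z_p)$ is exact, and $H^{q+1}(B_{p+1})\to H^{q+1}(Z_p)$ is surjective because $\dim Z_p/B_{p+1}\leq1$. Hence $H^q(E)_t\neq0$ implies $H^{q+p}(C_p)_t\neq0$ for some $p\geq 0$.
\end{proof}

\begin{Lemma}
\label{dehom}
Let $Q$ be a finitely generated graded $K[x_0,\ldots,x_n]$-module. Assume that $Q$ carries a compatible second grading, called the weight, in which $x_0$ has weight $0$ and the other variables have weight $1$. If $Q$ is generated by elements of degree $0$ and weight at most $D$, then the $S$-module $Q/(x_0-1)Q$, graded by weight, has regularity at most $\reg(Q)+D$.
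\end{Lemma}
\begin{proof}
Consider the minimal bigraded free resolution of $Q$. By induction along the resolution, the weight of a nonzero bihomogeneous element exceeds its degree by at most $D$. Setting $x_0=1$ is exact on graded modules, and so it gives a free resolution of $Q/(x_0-1)Q$ with the required shifts.
\end{proof}

\begin{Lemma}
\label{component}
Let $R\subset P=R[u_1,\ldots,u_m]$ be standard graded polynomial rings. Give $P$ an additional $\NN^l$-grading in which $R$ has multidegree $0$ and each $u_i$ has a nonzero multidegree. Let $Q$ be a finitely generated $P$-module, graded in both senses and generated in multidegrees $c'$ with $|c'|\geq b$. Then for $c\in\NN^l$ the graded $R$-module $Q_c$ satisfies
$$
\reg(Q_c)\leq\reg(Q)+|c|-b.
$$
\end{Lemma}
\begin{proof}
The component of multidegree $c$ of the minimal free resolution of $Q$ is an $R$-free resolution of $Q_c$. Its basis elements are products of a basis element of some multidegree $c'$, with $|c'|\geq b$, and a monomial in the $u_i$ of multidegree $c-c'$. Such a monomial has degree at most $|c|-b$.
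\end{proof}

\section{Subspaces of function fields}
In this section and the next, $F$ is an extension of finite degree $e$ of a rational function field $K(x_1,\ldots,x_\delta)$, and $\Lambda$ is the $K$-span of $1,x_1,\ldots,x_\delta$. The letter $k$ denotes a field with $K\subseteq k\subseteq F$. For $K$-subspaces $V\subseteq F$ and $W\subseteq F^s$ we write $VW$ for the $K$-span of all products, and $kW$ for the $k$-span of $W$.

If $v$ is a valuation of $F$ which is trivial on $K$, and $V\neq0$ has finite dimension, let $v(V)$ be the minimum of $v$ on $V$. For $D\in\NN$ define the $k$-vector space
$$
\Gamma_k(D)=\{\phi\in F\colon v(\phi)\geq D\,v(\Lambda)\text{ for all valuations $v$ trivial on }k\}.
$$
It grows with $k$ and with $D$, it contains the polynomials of degree at most $D$, and $\Gamma_k(D)\Gamma_k(D')\subseteq\Gamma_k(D+D')$.

\begin{Lemma}
\label{count}
\begin{enumerate}
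\item Let $z_1,\ldots,z_m$ be a transcendence basis of $F/k$ such that $v(\Lambda)=\min\{0,v(z_1),\ldots,v(z_m)\}$ for all $v$ trivial on $k$. Then
$$
\dim_k\Gamma_k(D)\leq[F:k(z_1,\ldots,z_m)]\,(D+1)^m.
$$
\item Let $\theta_1,\ldots,\theta_\delta$ be a transcendence basis of $F/K$ consisting of quotients of elements of $\Gamma_K(D)$. Then $[F:K(\theta_1,\ldots,\theta_\delta)]\leq e(\delta D)^\delta$, where $0^0=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Put $k_l=k(z_1,\ldots,z_l)$ and $W_l=k_l\Gamma_k(D)$. Since $\dim_{k_m}W_m\leq[F:k_m]$, it suffices to show that
$$
\dim_{k_{l-1}}W_{l-1}\leq(D+1)\dim_{k_l}W_l.
$$
Write $z=z_l$ and $k^*=k(z_i\colon i\neq l)$, so that $F/k^*$ is a function field in one variable. Let $P_t$ be the $k_{l-1}$-space of all $\phi\in W_{l-1}$ with $v(\phi)\geq t\min\{0,v(z)\}$ for all $v$ trivial on $k^*$. Then $P_D=W_{l-1}$. Moreover $P_{-1}=0$, because its elements have no pole and vanish at the poles of $z$.

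Let $\phi_1,\ldots,\phi_u\in P_t$, and suppose that $\sum p_i(z)\phi_i=0$ with polynomials $p_i$ over $k_{l-1}$, not all zero. Let $b$ be the largest of their degrees and $\alpha_i$ the coefficient of $z^b$ in $p_i$. The identity
$$
\sum\alpha_i\phi_i=\sum(\alpha_i-z^{-b}p_i(z))\phi_i
$$
shows that $\sum\alpha_i\phi_i\in P_{t-1}$. Hence $\dim_{k_{l-1}}P_t/P_{t-1}\leq\dim_{k_l}W_l$. Now sum over $t=0,\ldots,D$.

(ii) Let $\phi_1,\ldots,\phi_u$ be a basis of $F$ over $K(\theta_1,\ldots,\theta_\delta)$. After multiplication by a polynomial the $\phi_i$ are integral over $K[x_1,\ldots,x_\delta]$, so they lie in $\Gamma_K(c)$ for some $c$. Write $\theta_l=f_l/g_l$ with $f_l,g_l\in\Gamma_K(D)$. The elements $\phi_i\prod_lf_l^{b_l}g_l^{t-b_l}$ with $0\leq b_l\leq t$ are linearly independent over $K$ and lie in $\Gamma_K(c+\delta Dt)$. By (i) we get $u(t+1)^\delta\leq e(c+\delta Dt+1)^\delta$. Let $t$ tend to infinity.
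\end{proof}

Let $V\subset F$ and $W\subset F^s$ be nonzero $K$-subspaces of finite dimension. We set
$$
E_k(V,W)=\bigoplus_{t\geq0}kV^tW.
$$
This is a graded module over the polynomial ring $k\otimes_K\Sym(V)$, generated in degree $0$. It is torsion-free over the graded domain $\bigoplus_tkV^t$, and so it has the same dimension as this domain. The module $E=E_k(V,W)$ is contained in $G=\bigoplus_{t\in\mathbb Z}F^s$, on which every nonzero element of $V$ acts bijectively. Hence $H^0(E)=0$ and $H^1(E)=H^0(G/E)$. For $t\geq0$ this says that
\begin{equation}
\label{h1}
H^1(E)_t=\{\phi\in F^s\colon V^l\phi\subseteq kV^{l+t}W\text{ for some }l\}\,/\,kV^tW.
\end{equation}

Adjoining to $k$ a quotient of two elements of $V$ plays the role of a hyperplane section.

\begin{Proposition}
\label{section}
Let $E=E_k(V,W)$ and $\lambda(t)=\dim_kH^1(E)_t$.
\begin{enumerate}
\item Let $\dim E=1$. Then $\lambda(t)\leq\lambda(t-1)$ for all $t$. If all finite extensions of $k$ in $F$ have degree at most $\Delta$, then $\reg(E)<\Delta$.
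\item Let $\dim E\geq2$. Then there is a quotient $\theta$ of two elements of $V$, transcendental over $k$, such that $E'=E_{k(\theta)}(V,W)$ satisfies
\begin{align*}
\lambda(t)&\leq\lambda(t-1)+\dim_{k(\theta)}H^1(E')_t&&\text{for all }t,\\
\reg(E)&\leq b+\lambda(b)&&\text{for all }b\geq\reg(E').
\end{align*}
\end{enumerate}
\end{Proposition}
\begin{proof}
Fix $0\neq g\in V$. It is a nonzerodivisor on $E$.

(i) The module $E/gE$ has finite length, which gives the first claim. The spaces $k(V/g)^t$ form an increasing chain inside a finite extension of $k$, and the chain is stationary as soon as two of its members agree. So $(E/gE)_t=0$ for $t\geq\Delta$, and $\reg(E)=\reg(E/gE)<\Delta$.

(ii) Since $K$ is infinite, some $f\in V$ is almost regular for $E/gE$. Then $g,f$ is part of a system of parameters of $\bigoplus_tkV^t$, so $\theta=f/g$ is transcendental over $k$. Let $T$ be an indeterminate, and put $\tilde E=E\otimes_kk(T)$ and $h=f-Tg$. Comparing leading coefficients in $T$ shows that $h$ is a nonzerodivisor on $\tilde E$. The substitution $T\mapsto\theta$ identifies $k(T)$ with $k(\theta)$ and induces an exact sequence
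$$
0\to Q\to\tilde E/h\tilde E\to E'\to0.
$$
If $\sum_{i\leq u}w_i\theta^i=0$ with $w_i\in E_t$, then $g^u\sum w_iT^i\equiv\sum w_if^ig^{u-i}=0$ modulo $h$. So $Q$ is killed by a power of $g$. In terms of Koszul homology we have, up to shifts,
$$
(0:_{\tilde E/h\tilde E}g)\cong H_1(h,g;\tilde E)\cong H_1(f,g;\tilde E)\cong(0:_{E/gE}f)\otimes_kk(T),
$$
and this has finite length. Therefore $Q$ has finite length. We obtain the long exact sequence
$$
0\to Q_t\to H^1(\tilde E)_{t-1}\to H^1(\tilde E)_t\to H^1(E')_t\to H^2(\tilde E)_{t-1}\to H^2(\tilde E)_t\to\ldots,
$$
which gives the first inequality.

Now let $b\geq\reg(E')$. For $q\geq2$ and $t+q>b$ the map $H^q(\tilde E)_t\to H^q(\tilde E)_{t+1}$ is injective, so these spaces vanish. For $t>b$ we have $\lambda(t)=\lambda(t-1)-\dim Q_t$. The module $Q$ is generated in degrees at most $b+1$, since this holds for the relations of $E'$ and $\tilde E$ is generated in degree $0$. So if $Q_t=0$ for some $t>b$, then $\lambda$ is constant from $t-1$ on, and hence zero. Thus from $b$ on the function $\lambda$ decreases strictly until it vanishes. It follows that $H^1(E)_t=0$ for $t\geq b+\lambda(b)$.
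\end{proof}

\section{Regularity of multigraded algebras}
Fix $d\geq1$ and nonzero $K$-subspaces $V_1,\ldots,V_r\subseteq\Gamma_K(d)$ and $U\subseteq\Gamma_K(d)^s$. Write $V^a=V_1^{a_1}\cdots V_r^{a_r}$ for $a\in\NN^r$ and $V_B=\prod_{i\in B}V_i$ for $B\subseteq[r]$. Set
$$
\Delta=e\bigl((\delta+1)rd\bigr)^\delta.
$$
By \ref{count}(i) we have $\dim_KV_i\leq e(d+1)^\delta\leq\Delta$.

We call $k$ \emph{admissible of level $m$} if $k=K(\theta_1,\ldots,\theta_{\delta-m})$, where the $\theta_i$ are algebraically independent quotients of elements of $\Gamma_K(rd)$. Note that every $V_B$ lies in $\Gamma_K(rd)$. So adjoining to $k$ a quotient of elements of $V_B$ which is transcendental over $k$ gives an admissible field of level $m-1$.

\begin{Lemma}
\label{admissible}
Let $k$ be admissible. Then all finite extensions of $k$ in $F$ have degree at most $\Delta$, and $\dim_k\Gamma_k(d)\leq\Delta^2$.
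\end{Lemma}
\begin{proof}
Let $m$ be the level of $k$. The graded domain $\bigoplus_tk\Lambda^t$ has dimension $m+1$. Since $K$ is infinite, it has a system of parameters $1,z_1,\ldots,z_m\in\Lambda$ in degree one. Then $z_1,\ldots,z_m$ is a transcendence basis of $F/k$. For $t\gg0$ we have $k\Lambda^{t+1}=k\Lambda^t+\sum_i z_ik\Lambda^t$, so the hypothesis of \ref{count}(i) holds. By \ref{count}(ii) we have $[F:k(z_1,\ldots,z_m)]\leq\Delta$. This gives the first claim, because a finite extension of $k$ keeps its degree when the $z_i$ are adjoined. The second claim follows from \ref{count}(i) and $(d+1)^m\leq\Delta$.
\end{proof}

\begin{Theorem}
\label{uniform}
For all $j\in[r]$ and all $a\in\NN^r$,
$$
\reg E_K(V_j,V^aU)\leq(3s\Delta^2)^{2^\delta}.
$$
\end{Theorem}
\begin{proof}
Put $\tau_m=(3s\Delta^2)^{2^m}$. For $B\subseteq[r]$ consider the saturation
$$
\Sigma_k(B,a)=\{\phi\in F^s\colon V_B^l\phi\subseteq kV_B^lV^aU\text{ for some }l\}.
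$$
It grows with $B$. Let $B(a)$ be the set of all $i$ for which $a_i$ is the largest coordinate of $a$, and define
$$
\sigma_k(a)=\dim_k\Sigma_k(B(a),a)/kV^aU.
$$
We show by induction on $m$ that every admissible field $k$ of level $m$ has the following properties.
\begin{enumerate}
\item $\sigma_k(a)\leq\tau_m/3$ for all $a$.
\item $\reg E_k(V_j,V^aU)\leq\tau_m$ for all $j$ and $a$.
\item $\sigma_k(a)=0$ if the largest coordinate of $a$ is at least $\tau_m$.
\end{enumerate}
The theorem is (ii) for $k=K$ and $m=\delta$. For $m=0$ all the modules $E_k(V,W)$ have dimension $1$, and the arguments below need no induction hypothesis.

(i) Applying valuations to the inclusion which defines $\Sigma_k([r],0)$, we see that this space lies in $\Gamma_k(d)^s$. So $\sigma_k(0)\leq s\Delta^2=\tau_0/3$ by \ref{admissible}.

Let $a$ have largest coordinate $t\geq1$. Put $B=B(a)$ and $a'=a-\sum_{i\in B}\epsilon_i$. Then $a'$ has largest coordinate $t-1$, and $B\subseteq B(a')$. Apply \ref{section} to $V=V_B$ and $W=\prod_{i\notin B}V_i^{a_i}U$. By \eqref{h1} we have $\lambda(t)=\sigma_k(a)$ and $\lambda(t-1)\leq\sigma_k(a')$. Therefore
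$$
\sigma_k(a)\leq\sigma_k(a')\qquad\text{or}\qquad\sigma_k(a)\leq\sigma_k(a')+\sigma_{k(\theta)}(a),
$$
where $k(\theta)$ is admissible of level $m-1$. For $m=0$ the first case always occurs, and (i) follows. For $m\geq1$ the term $\sigma_{k(\theta)}(a)$ is at most $\tau_{m-1}/3$, and it vanishes if $t\geq\tau_{m-1}$. Descending from $a$ to $0$ in $t$ such steps, we get
$$
\sigma_k(a)\leq\tau_0/3+(\tau_{m-1}-1)\tau_{m-1}/3\leq\tau_m/3.
$$

(ii) Let $E=E_k(V_j,V^aU)$. If $\dim E=1$, then $\reg(E)<\Delta$ by \ref{section}(i) and \ref{admissible}. So let $\dim E\geq2$, and hence $m\geq1$. Put $b=\tau_{m-1}+\Delta$. We use induction on $|a|$.

Suppose first that $a_i\leq b$ for all $i$. Then $j\in B(a+b\epsilon_j)$, so \eqref{h1} and (i) give
$$
\dim_kH^1(E)_b\leq\sigma_k(a+b\epsilon_j)\leq\tau_m/3.
$$
The module $E'$ of \ref{section}(ii) has regularity at most $\tau_{m-1}\leq b$. Hence $\reg(E)\leq b+\tau_m/3\leq\tau_m$, because $b\leq2\tau_{m-1}$ and $\tau_{m-1}\geq3$.

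Now suppose that $a_i>b$ for some $i$. Multiplication by the elements of $V_i$ defines a Koszul complex
$$
\ldots\to{\textstyle\bigwedge^2}V_i\otimes_KE_k(V_j,V^{a-2\epsilon_i}U)\to V_i\otimes_KE_k(V_j,V^{a-\epsilon_i}U)\to E\to0
$$
of graded modules over $A=k\otimes_K\Sym(V_j)$. All exponents are nonnegative since $\dim_KV_i\leq\Delta$. The map to $E$ is surjective, and by induction on $|a|$ the other terms have regularity at most $\tau_m$. By \ref{glp} it remains to show that the homology has dimension at most $1$.

Assume that a graded prime $\pp$ with $\dim A/\pp\geq2$ lies in the support of the homology. Choose $f,g\in V_j$ which are algebraically independent over $k$ in $A/\pp$. Since $\pp$ contains the kernel of $A\to\bigoplus_tkV_j^t$, the quotient $\theta=f/g$ is transcendental over $k$. The nonzero forms in $k[f,g]$ lie outside $\pp$, and we invert them. Then $g$ becomes a unit of degree one, and the component of degree $0$ of $E_k(V_j,W)$ becomes the increasing union
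$$
\bigcup_{t\geq0}g^{-t}k(\theta)V_j^tW.
$$
So in degree $0$ the localized complex is an increasing union of complexes. The $t^{\rm th}$ of them is isomorphic to the component of degree $a_i$ of the Koszul complex of
$$
E_{k(\theta)}(V_i,V_j^tV^{a-a_i\epsilon_i}U).
$$
This module has regularity at most $\tau_{m-1}$, because $k(\theta)$ has level $m-1$. As $a_i>\tau_{m-1}+\dim_KV_i$, the component is exact. Hence the localized complex is exact, contrary to the choice of $\pp$.

(iii) We show by induction on $|B|$ that $\Sigma_k(B,a)=kV^aU$ if $a_i\geq\tau_m$ for all $i\in B$. This is clear for $B=\emptyset$. Let $V_B^l\phi\subseteq kV_B^lV^aU$, choose $i\in B$ and put $B'=B\setminus\{i\}$. By (ii) the module $H^1(E_k(V_i,V_{B'}^lV^{a-a_i\epsilon_i}U))$ vanishes in degree $a_i$. So \eqref{h1} gives $V_{B'}^l\phi\subseteq kV_{B'}^lV^aU$, that is, $\phi\in\Sigma_k(B',a)$.
\end{proof}

Let $R$ be a standard $\NN^r$-graded $K$-algebra, and let $\beta_{p,a}(R)$ be its Betti numbers over $\Sym(\bigoplus_iR_{\epsilon_i})$. The \emph{partial regularities} of $R$ are the numbers
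$$
\reg_j(R)=\max\{a_j-p\colon\beta_{p,a}(R)\neq0\}.
$$

\begin{Corollary}
\label{domain}
Let $R$ be a standard $\NN^r$-graded domain with $R_{\epsilon_i}\neq0$ for all $i$. Assume that its diagonal $\bigoplus_tR_{(t,\ldots,t)}$ has dimension $\delta+1$ and multiplicity $e$. Then for all $j\in[r]$
$$
\reg_j(R)\leq\bigl(3e^2((\delta+1)r)^{2\delta}\bigr)^{2^\delta}.
$$
\end{Corollary}
\begin{proof}
Let $F$ be the field of fractions of multidegree $0$. Choose $0\neq g_i\in R_{\epsilon_i}$ and put $V_i=R_{\epsilon_i}/g_i$, so that $R\cong\bigoplus_aV^a$. Extend $g=g_1\cdots g_r$ to a linear system of parameters $g,gx_1,\ldots,gx_\delta$ of the diagonal. Since every $V_i$ contains $1$, we have $V_i\subseteq V_{[r]}\subseteq\Gamma_K(1)$. In particular $V_{[r]}$ generates $F$, and $[F:K(x_1,\ldots,x_\delta)]=e$.

If $\beta_{p,a}(R)\neq0$, then the Koszul homology $H_q(R_{\epsilon_j};R)_{a'}$ is nonzero for some $q\leq p$ and some $a'$ with $a'_j=a_j$. Hence $a_j-p\leq\reg E_K(V_j,V^{a'-a_j\epsilon_j})$. Now apply \ref{uniform} with $d=s=1$ and $U=K$.
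\end{proof}

\section{Regularity of products of powers of ideals}
Let $I_1,\ldots,I_r\subseteq S=K[x_1,\ldots,x_n]$ be nonzero ideals, not necessarily graded, which are generated by polynomials of degree at most $d$, where $d\geq 1$. Choose for each $i$ a $K$-space $V_i$ of such polynomials which generates $I_i$. Set
$$
\tau=(10ndr)^{n2^{n+1}}\quad\text{and}\quad N=(10ndr)^{3n2^n}.
$$
We apply \ref{uniform} to $F=K(x_1,\ldots,x_n)$ and the $r+1$ spaces $V_0=\Lambda,V_1,\ldots,V_r$. Then $\Delta\leq(4ndr)^n$, and $3s\Delta^2\leq(10ndr)^{2n}$ for $s\leq2^n$. Hence
\begin{equation}
\label{tau}
\reg E_K(V_j,\Lambda^bV^aU)\leq\tau
\end{equation}
for $0\leq j\leq r$, $b\in\NN$, $a\in\NN^r$, and every nonzero $K$-subspace $U\subset S^s$, $s\leq2^n$, whose vectors have entries of degree at most $1$.

Fix $j\in[r]$, and let $y$ be a set of variables corresponding to a basis of $V_j$. As in \cite{CHT} and \cite{RO}, the Tor modules of the powers of $I_j$ are assembled into one module over the $y$-variables.

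\begin{Proposition}
\label{tor}
Let $\pp\subset S$ be a prime ideal with residue field $\kappa$. Then for all $a\in\NN^r$ and $p\geq0$ the finitely generated graded $\kappa[y]$-module
$$
H_p=\bigoplus_{t\geq0}\Tor_p^S(I_j^tI^a,\kappa)
$$
has regularity at most $\tau+1$.
\end{Proposition}
\begin{proof}
Extending the ground field to $\kappa$, we may assume that $\kappa=K$ and $\pp=(x_1-\xi_1,\ldots,x_n-\xi_n)$ with $\xi_i\in K$. For a graded $K[y]$-module $Q$, not necessarily finite, let $\reg_y(Q)$ be the supremum of all $t-q$ such that the Koszul homology $H_q(y;Q)_t$ is nonzero. If $U$ is as in \eqref{tau}, then $\bigoplus_tI_j^tI^aU$ is the increasing union of the modules $E_K(V_j,\Lambda^bV^aU)$, $b\in\NN$. So it has $\reg_y\leq\tau$.

Let $C$ be the Koszul complex of $x_1-\xi_1,\ldots,x_n-\xi_n$ on $\bigoplus_tI_j^tI^a$, with cycles $Z_p$ and boundaries $B_p$. Both $C_p$ and $B_p$ are zero or of the form just considered, with $s=\binom np$. For $B_p$ the space $U$ is spanned by the columns of a Koszul differential. The sequence $0\to Z_p\to C_p\to B_{p-1}\to0$ gives $\reg_y(Z_p)\leq\tau+1$, and then $H_p=Z_p/B_p$ satisfies the same bound.
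\end{proof}

If $I_j$ is graded, let $\rho_j$ be the least integer such that the forms of degree at most $\rho_j$ in $I_j$ generate a reduction of $I_j$. By \cite{KO} this is the slope of $\reg(I_j^t)$ for $t\gg0$.

\begin{Theorem}
\label{main}
Let $I_1,\ldots,I_r\subseteq S$ be nonzero ideals generated in degrees at most $d$, let $a\in\NN^r$, and let $N=(10ndr)^{3n2^n}$.
\begin{enumerate}
\item If the ideals are graded, then $\reg(I^a)\leq\rho_1a_1+\ldots+\rho_ra_r+N$.
\item If the ideals are graded, $I_j$ is generated in one degree $d_j$, and $a_j\geq N$, then for all $p$ and $u$
$$
\beta_{p,u}(I^a)\neq0\iff\beta_{p,u+d_j}(I_jI^a)\neq0.
$$
In particular $\reg(I_jI^a)=\reg(I^a)+d_j$.
\item If $a_j\geq N$, then $\depth(S/I^a)_\pp=\depth(S/I_jI^a)_\pp$ for all primes $\pp$. In particular $\Ass(S/I^a)=\Ass(S/I_jI^a)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
A finitely generated graded $\kappa[y]$-module $H$ of regularity at most $\tau+1$ has neither generators nor socle in degrees above $\tau+1$. Hence
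\begin{equation}
\label{stable}
H_t\neq0\iff H_{t+1}\neq0\qquad\text{for }t\geq\tau+2.
\end{equation}
We use this for the modules $H_p$ of \ref{tor}, formed with $a-a_j\epsilon_j$ in place of $a$. Note that $N\geq\tau+2$.

(iii) By \eqref{stable} the ideals $I^a$ and $I_jI^a$ have the same projective dimension at $\pp$. They also have the same radical. The claim follows from the Auslander--Buchsbaum formula.

(ii) Take $V_j=(I_j)_{d_j}$ and $\pp=(x_1,\ldots,x_n)$. For each integer $c$ the module $\bigoplus_t\Tor_p^S(I_j^tI^{a-a_j\epsilon_j},K)_{c+td_j}$ is a direct summand of $H_p$. So \eqref{stable} applies to it.

(i) Let $V_i$ consist of all polynomials of degree at most $d$ in $I_i$, use homogeneous bases, and let $\pp=(x_1,\ldots,x_n)$. Then $H_p$ is finite over the subring generated by those $y$-variables which correspond to forms of degree at most $\rho_j$. It has the same regularity over this subring, so it is generated over it in degrees $t\leq\tau+1$. Consequently
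$$
\reg(I^a)\leq\reg(I^{a-\epsilon_j})+\rho_j\qquad\text{if }a_j\geq\tau+2.
$$
It remains to show that $\reg(I^a)\leq N$ if $a_j\leq\tau+1$ for all $j$. Write $\Sym(\Lambda)=K[x_0,\ldots,x_n]$, where $x_0$ corresponds to $1\in\Lambda$. The module $Q=E_K(\Lambda,V^a)$ is weighted by the ordinary degree of polynomials. Its generators have weight at most $d|a|$, and $Q/(x_0-1)Q=I^a$. By \eqref{tau} and \ref{dehom},
$$
\reg(I^a)\leq\tau+d|a|\leq\tau+dr(\tau+1)\leq N.\qedhere
$$
\end{proof}

\section{Products of linear ideals with a fixed ideal}
We now show that the exponent of $r$ in \ref{main} must grow exponentially with $n$. The idea is to express a presentation of an arbitrary module by incidences among subspaces of $K^6$.

Call a homogeneous presentation of a graded $S$-module \emph{sparse} if it has two properties. First, every relation has the form
$$
\lambda_1c_1+\lambda_2c_2+\lambda_3c_3=0
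$$
with three distinct generators $c_1,c_2,c_3$, where $\lambda_2,\lambda_3\in K$ and $\lambda_1\neq0$ is a constant or a linear form. Second, no generator is listed in more than three relations. The \emph{size} of the presentation is the total number of generators and relations.

\begin{Lemma}
\label{sparse}
Let $X$ be a graded $S$-module given by $\mu$ generators and by relations with $\nu$ terms in all. Assume that the generators and relations have degrees between $0$ and $D$, where $D\geq1$. Then the direct sum of $X$ and a free module has a sparse presentation of size $O(\mu+\nu D)$, with an absolute implied constant, whose generators and relations have degree at most $D$.
\end{Lemma}
\begin{proof}
For each term $\alpha x_{i_1}\cdots x_{i_u}c$ introduce new generators $c'=x_{i_1}c$, $c''=x_{i_2}c'$, and so on. For each of the original relations introduce new generators for its partial sums. Now every relation has at most three terms, and at most one coefficient is not constant. Replace each generator which occurs in more than three relations by a chain of equal copies, one for each occurrence. Finally fill up the relations with fewer than three terms by new generators of degree $0$ with coefficient zero. Only the last step changes the module, and it adds a free summand.
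\end{proof}

Let $R=K[x_0,\ldots,x_n]$. Let $A$ and $B$ be vector spaces with bases $a_1,a_2,a_3$ and $b_1,b_2$. Put $Y=\Hom(A,K^6)$, and let $Z$ be the space of all linear maps $g\colon A\to R_1\otimes B$ with
$$
g(a_1)\in R_1b_1+x_0B\quad\text{and}\quad g(a_2),g(a_3)\in x_0B.
$$
Then $\dim Y=18$ and $\dim Z=n+6$, so the standard graded polynomial ring
$$
P=R\otimes_K\Sym(Y\oplus Z\oplus A\oplus B)
$$
has $2n+30$ variables. Let $J\subset P$ be generated by the following quadrics:
\begin{enumerate}
\item the kernel of the evaluation map $Y\otimes A\to K^6$;
\item the elements $g\cdot a-g(a)$ for $g\in Z$ and $a\in A$.
\end{enumerate}
Here $g\cdot a$ is the product in $P$. The ideal $J$ depends only on $n$, and it has $48+3(n+6)$ generators. It is homogeneous for the $\NN^3$-grading in which $R$, $Y$, $Z$, $A$ and $B$ have the multidegrees $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(0,1,1)$.

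\begin{Theorem}
\label{universal}
Let $X$ be a graded $S$-module with a sparse presentation of size $r\geq3$, whose generators and relations have degree at most $D$, where $D\geq0$. Then there are ideals $L_1,\ldots,L_r\subset P$, each generated by two linear forms, whose product $L$ has the following properties.
\begin{enumerate}
\item The $R$-module $C=(L/LJ)_{(r-1,2,1)}$ becomes the direct sum of $X$ and a free $S$-module when $x_0$ is set equal to $1$.
\item $\reg(LJ)\geq\reg(L/LJ)+1\geq r+\reg(X)-D$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We form a graph whose vertices $1,\ldots,r$ are the generators and the relations. Each vertex has three slots, numbered $1,2,3$. Slot $q$ of a relation is joined by an edge to a slot of its $q^{\rm th}$ generator, and no slot is used twice. Two vertices are joined by at most one edge. To the edges and the unused slots we attach distinct vectors $(1,t,\ldots,t^5)\in K^6$. Any six of them are linearly independent.

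Let $\ell_i\in Y$ send $a_q$ to the vector at slot $q$ of the vertex $i$. Any three of the $\ell_i$ are linearly independent. Indeed, if $i,j,l$ are distinct, then some slot $q$ of $i$ is joined neither to $j$ nor to $l$, and so $\ell_i(a_q)$ is not in the span of $\ell_j(a_q)$ and $\ell_l(a_q)$.

Next we define nonzero elements $g_i\in Z$. If $j$ is the relation $\sum\lambda_qc_q=0$, put $g_j(a_q)=\tilde\lambda_qb_1$. Here $\tilde\lambda_q=\lambda_qx_0$ if $\lambda_q$ is a constant, and $\tilde\lambda_q=\lambda_q$ otherwise. Let $\omega_1=b_1$, $\omega_2=b_2$ and $\omega_3=-b_1-b_2$. If $i$ is a generator, put $g_i(a_{q'})=x_0\omega_q$ when its slot $q'$ is joined to slot $q$ of a relation, and $g_i(a_{q'})=x_0b_1$ when this slot is unused. Finally set
$$
L_i=(\ell_i,g_i).
$$

The product $L$ is extended from a bigraded ideal $L'$ of $\Sym(Y\oplus Z)$. Put
$$
p_i=g_i\prod_{l\neq i}\ell_l\quad\text{and}\quad p_{ij}=p_{ji}=g_ig_j\prod_{l\neq i,j}\ell_l\quad(i\neq j).
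$$
We claim that the $p_i$ form a basis of $L'_{(r-1,1)}$, that the $p_{ij}$ form a basis of $L'_{(r-2,2)}$, and that
$$
L'_{(r-1,2)}=\Bigl(\bigoplus_{i<j}Yp_{ij}\oplus\bigoplus_iZp_i\Bigr)\Big/\langle\ell_jp_{ij}-g_jp_i\colon i\neq j\rangle.
$$
Clearly these elements span, and the stated relations hold. Among the $p_l$ only $p_i$ is nonzero modulo $\ell_i$. Among all $p_l$ and $p_{ll'}$ only $p_{ij}$ is nonzero modulo the prime ideal $(\ell_i,\ell_j)$. This gives the first two claims. Now let $\sum\alpha_{ij}p_{ij}+\sum\zeta_ip_i=0$ with $\alpha_{ij}\in Y$ and $\zeta_i\in Z$. Reduction modulo $(\ell_i,\ell_j)$ shows that $\alpha_{ij}$ is a combination of $\ell_i$ and $\ell_j$. Subtracting the stated relations, we may assume that all $\alpha_{ij}$ vanish. Then reduction modulo $\ell_i$ gives $\zeta_i=0$, and the third claim follows.

In multidegree $(r-1,2,1)$ the ideal $L$ equals
$$
R\otimes\bigl(L'_{(r-1,2)}\otimes A\ \oplus\ L'_{(r-1,1)}\otimes B\bigr).
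$$
In the same multidegree $LJ$ is spanned over $R$ by the products of the $p_{ij}$ with the quadrics of type (i) and of the $p_i$ with the quadrics of type (ii). Hence $C$ is the quotient of the free $R$-module on
$$
\bigoplus_{i<j}p_{ij}\otimes K^6\ \oplus\ \bigoplus_ip_i\otimes B
$$
by the relations
$$
p_{ij}\otimes\ell_j(a_q)=p_i\otimes g_j(a_q)\qquad(i\neq j,\ q=1,2,3).
$$

Exactly six of these relations involve $p_{ij}$. Their left sides are given by the vectors at the slots of $i$ and $j$. If $i$ and $j$ are not joined, these vectors are independent, and the six relations only eliminate six generators. If they are joined, exactly two of the vectors coincide. Then five generators are eliminated, one becomes free, and one relation remains. When slot $q$ of the relation $j$ is joined to the generator $i$, it reads
\begin{equation}
\label{edge}
\tilde\lambda_q\,(p_i\otimes b_1)=x_0\,(p_j\otimes\omega_q).
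\end{equation}
So, up to a free summand, $C$ has the generators $p_i\otimes b_1$, $p_i\otimes b_2$ and the relations \eqref{edge}.

Now put $x_0=1$, and identify the generator $i$ of $X$ with $p_i\otimes b_1$. The three equations \eqref{edge} at $j$ eliminate $p_j\otimes b_1$ and $p_j\otimes b_2$. Since $\omega_1+\omega_2+\omega_3=0$, they leave exactly the relation $\sum\lambda_qc_q=0$. For a generator $i$ the element $p_i\otimes b_2$ occurs in no relation. This proves (i).

All generators of $C$ have degree $r+1$. Let the weight of $p_i\otimes B$ be the degree of the generator or relation $i$, and give weight $0$ to the other free generators. Then the relations \eqref{edge} are homogeneous for the weight, and \ref{dehom} gives
$$
\reg(X)\leq\reg(C)-r-1+D.
$$
By \ref{component} with $b=r$ we have $\reg(C)\leq\reg(L/LJ)+2$. This proves the second inequality in (ii). The first holds because $\reg(L)=r$ and $\reg(LJ)\geq r+2$.
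\end{proof}

At the cost of one more linear factor, $J$ can be replaced by a smooth complete intersection.

\begin{Proposition}
\label{smooth}
Let $J=(q_1,\ldots,q_{s-1})$ be generated by quadrics in a polynomial ring $P$ in $\nu\geq 1$ variables. Let $P'=P[u_1,\ldots,u_m]$ with $m\geq s+\nu$, and let $\uu=(u_1,\ldots,u_m)$. Then there is an ideal $J'\subset P'$, generated by a regular sequence of $s$ quadrics and defining a smooth projective variety, such that
$$
\reg(L/LJ)+2\leq\max\{r+s+1,\ \reg(\uu LJ')-1\}
$$
for all $r$ and every product $L$ of $r$ linear ideals of $P$.
\end{Proposition}
\begin{proof}
Put $q_s=0$ and $f_i=q_i+h_i$, where $h_1,\ldots,h_s$ are general quadrics in $\uu$. Let $J'=(f_1,\ldots,f_s)$.

We count conditions on the $h_i$ at the points of $\mathbb P^{\nu+m-1}$ over the algebraic closure. At a point outside $V(\uu)$ the values and first derivatives of the $f_i$ are arbitrary. So the condition that the $f_i$ vanish there with a Jacobian matrix of rank less than $s$ has codimension $\nu+m$. At a point of $V(\uu)=\mathbb P^{\nu-1}$ the matrix $(\partial f_i/\partial u_l)$ is arbitrary, and it has rank less than $s$ in codimension $m-s+1>\nu-1$. Hence $V(J')$ is a smooth complete intersection. It has positive dimension, so it is irreducible.

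The variables of $P$ together with the $f_i$ form a regular sequence, because $m\geq s$. Thus $P'$ is free over the polynomial ring $P[f_1,\ldots,f_s]$, and the Koszul complex of $f_1,\ldots,f_s$ on $LP'$ is acyclic. It follows that $\reg(LJ')\leq r+s+1$, and that $LJ'$ is the cokernel of the second Koszul differential. So $LJ'/\uu LJ'$ is the cokernel of the second Koszul differential of $q_1,\ldots,q_s$ on $L$. Since $q_s=0$, this cokernel has $(L/LJ)(-2)$ as a direct summand. Now use the exact sequence $0\to\uu LJ'\to LJ'\to LJ'/\uu LJ'\to0$.
\end{proof}

We need two known families of examples. By Caviglia \cite{CA}, the ideal
$$
(x_1^D,\ x_2^D,\ x_1x_3^{D-1}-x_2x_4^{D-1})
$$
has regularity $D^2-1$ for $D\geq2$. The second family is due to Mayr and Meyer \cite{MM}, in the homogeneous form of Bayer and Stillman \cite{BS}. There is an absolute constant $c\in\NN$ such that for all $m\geq1$ and $D\geq2$ some graded ideal in $cm$ variables, generated by at most $cm$ monomials and binomials of degree at most $D+c$, has regularity at least $D^{2^m}$.

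\begin{Theorem}
\label{lower}
There is an absolute constant $\gamma>0$ with the following properties.
\begin{enumerate}
\item In $38$ variables there is an ideal $J$ generated by quadrics such that, for all $r\gg0$, some linear ideals $L_1,\ldots,L_r$ satisfy $\reg(L_1\cdots L_rJ)\geq\gamma r^2$.
\item For every sufficiently large $n$ there is a smooth complete intersection of quadrics with ideal $J\subset K[x_1,\ldots,x_n]$ such that, for all $r\gg0$, some linear ideals $L_1,\ldots,L_r$ satisfy
$$
\reg(L_1\cdots L_rJ)\geq r^{2^{\gamma n}}.
$$
\end{enumerate}
\end{Theorem}
\begin{proof}
We apply \ref{sparse} and \ref{universal} to the quotient rings of the ideals above. The size of a sparse presentation can be increased at will by adding free generators of degree $0$.

(i) Caviglia's ideal has $4$ variables and leads to a sparse presentation of size $O(D)$. So for a given large $r$ we may take $D$ proportional to $r$, and the claim follows from \ref{universal}(ii).

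(ii) Fix $m$. The Mayr--Meyer ideal leads to a sparse presentation of size $O(mD)$, so again we may take $D$ proportional to $r$. Let $J_m\subset P$ be the ideal of \ref{universal} for $cm$ variables. For $r\gg0$ we obtain a product $L$ of $r-1$ linear ideals with
$$
\reg(L/LJ_m)\geq D^{2^m}-D-c\geq 2r^{2^{m-1}}.
$$
The ring $P$ has $2cm+30$ variables, and $J_m$ has $3cm+66$ generators. So for each $n\geq7cm+127$, \ref{smooth} gives a smooth complete intersection of quadrics in $n$ variables. Its ideal $J$ does not depend on $r$, and $\reg(\uu LJ)\geq r^{2^{m-1}}$ for $r\gg0$. The product $\uu LJ$ has $r$ linear factors. For given $n$ choose $m$ as large as possible.
\end{proof}

\begin{Corollary}
\label{optimal}
Let $N_1(n,d,r)$ and $N_2(n,d,r)$ be the least natural numbers which can replace $N$ in \ref{main}(i) and in \ref{main}(ii). There is an absolute constant $\gamma>0$ such that, for all sufficiently large $n$, all $d\geq2$ and $r\gg0$,
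$$
r^{2^{\gamma n}}\leq N_i(n,d,r)\leq(10ndr)^{3n2^n}\qquad(i=1,2).
$$
\end{Corollary}
\begin{proof}
The upper bounds are \ref{main}. Let $I=L_1\cdots L_{r-2}J$ be as in \ref{lower}(ii). It is generated in degree $r$. Consider the $r$ ideals $L_1,\ldots,L_{r-2}$, $J$ and $\mm=(x_1,\ldots,x_n)$. Then $N_1\geq\reg(I)-r$. The ideal $\mm^tI$ is the truncation of $I$ in degree $r+t$, so $\reg(\mm^tI)=\max\{\reg(I),r+t\}$. Hence also $N_2\geq\reg(I)-r$. The lower bounds follow after decreasing $\gamma$.
\end{proof}

\begin{Remark}\rm
We have not optimized the constants. In particular we determine neither the best value of $\gamma$ nor the least number of variables in which superlinear growth occurs.
\end{Remark}

\end{document}
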